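# Additive actions on quadrics of arbitrary corank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu classified the additive actions on quadrics of corank two that fix exactly one singular point. We classify such actions on $n$-dimensional quadrics of every corank $r$ when $n\ge 2r+1$. When a single group element fixes only one singular point, we give an explicit list for all $n$ and $r$. We also show that the problem is wild when more than one singular point is fixed, and that a singular quadric has finitely many additive actions exactly when $n\le3$.

## 1. Introduction

The field $\mathbb K$ is algebraically closed of characteristic zero. For $1\le r<n$, let $Q_{n,r}\subset\mathbb P^{n+1}$ be the quadric of corank $r$. Its singular locus is a $\mathbb P^{r-1}$.

An *additive action* on a quadric in $\mathbb P^{n+1}$ is an effective action of $\mathbb G_a^n$ on $\mathbb P^{n+1}$ that preserves the quadric and has an open orbit on it. Actions are considered up to projective transformations and automorphisms of $\mathbb G_a^n$.

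### Previous results

- A smooth quadric has a unique additive action (Sharoiko [Sh]).
- Arzhantsev and Popovskiy [AP] classified the actions in corank one.
- Liu [L] classified the actions in corank two that do not fix the singular line pointwise. There are eight families for $n\ge5$ and a separate list for $n\le4$.
- Shafarevich [Sf] showed that $Q_{2,1},Q_{3,1},Q_{3,2}$ have $2,3,7$ actions respectively, and that $Q_{4,2}$ has infinitely many.
- By a theorem of Beldiev [B], every $Q_{n,r}$ has at least two actions.

See [AZ] for a survey. I know of no earlier classification in corank $r\ge3$.

### New results

Call an action **pointed** if it fixes exactly one singular point. Call it **regular** if some element of $\mathbb G_a^n$ fixes exactly one singular point. Regular actions are pointed, and every action with finitely many orbits on the singular locus is regular (§2). For $r=2$, each of these conditions is equivalent to Liu's hypothesis.

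A pointed action is **ordinary** if it also fixes a smooth point of the quadric, and **exceptional** otherwise.

To describe the invariants, order the symbols $J_k,L_k$ $(k\ge1)$ and give them sizes as follows:
$$J_1\succ J_2\succ J_3\succ\cdots\succ L_3\succ L_2\succ L_1,\qquad |J_k|=k,\quad |L_k|=2k+1.$$
A *type* is a sequence $\mathbf X=(X_1\succeq\dots\succeq X_{r-1})$ of symbols. Let $T$ be a vector space with basis $t_1,\dots,t_{r-1}$. A type determines:

- the subspaces $T_X=\langle t_i: X_i\preceq X\rangle$;
- the symmetric bilinear form $\gamma_k$ on $T_{J_k}$ for which the $t_i$ with $X_i=J_k$ are orthonormal and the other basis vectors lie in the radical;
- for $h\in\mathbb K^\times$, the set $G_{\mathbf X}(h)$ of all $g\in GL(T)$ that preserve every $T_X$ and satisfy $\gamma_k(gt,gt')=h^{k-1}\gamma_k(t,t')$ for every $k$.

View a cubic $\tau\in S^3T$ as a symmetric trilinear form on $T^*$, and write $\tau(\xi,\eta)=\tau(\xi,\eta,\cdot)\in T$. Define a product on $T^*$ by
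$$\xi\eta=\gamma_1(\tau(\xi,\eta),\cdot).$$
Call $\tau$ **admissible** if $\gamma_1(\tau(\xi,\eta),\tau(\zeta,\omega))$ is symmetric in its four arguments and the product is nilpotent. The first condition is the usual associativity (WDVV) equation, and it makes the product associative. For a unit $u$ of the local algebra $\mathbb K\oplus T^*$, put $\tau_u(\xi,\eta,\zeta)=\tau(u\xi,\eta,\zeta)$.

Formula (4) below constructs an action $\mathcal A(\mathbf X,\Lambda,\tau)$ on $Q_{n,r}$ from a type $\mathbf X$, an admissible cubic $\tau$, and a square matrix $\Lambda$ of size $n-1-\sum|X_i|\ge0$.

**Theorem A.** *Let $1\le r<n$.*

1. *Up to equivalence, the ordinary actions on $Q_{n,r}$ are exactly the actions $\mathcal A(\mathbf X,\Lambda,\tau)$.*
2. *The actions $\mathcal A(\mathbf X,\Lambda,\tau)$ and $\mathcal A(\mathbf X',\Lambda',\tau')$ are equivalent if and only if $\mathbf X=\mathbf X'$ and there are $h\in\mathbb K^\times$, $\kappa\in\mathbb K$, $g\in G_{\mathbf X}(h)$ and a unit $u$ such that*
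$$\Lambda'\text{ is similar to }h\Lambda+\kappa I,\qquad \tau'=g(\tau_u).$$
3. *All pointed actions on $Q_{n,r}$ are ordinary if and only if $n\ge2r+1$.*

For $r=2$ the range $n\ge2r+1$ is Liu's range $n\ge5$, and we recover Liu's classification. Section 5 gives the explicit list for $r=3$.

In general the cubic cannot be eliminated from the answer. For $\mathbf X=(L_1,\dots,L_1)$ every cubic is admissible and its $GL(T)$-orbit is an invariant of the action. Thus the problem contains the classification of cubic forms in $r-1$ variables.

For regular actions the answer is explicit and needs no restriction on the dimension. The *affine class* of $\Lambda$ is its class under similarity and the substitutions $\Lambda\mapsto h\Lambda+\kappa I$ with $h\ne0$.

**Theorem B.**

1. *For $r\ge3$, the classes of ordinary regular actions on $Q_{n,r}$ correspond bijectively to pairs consisting of a symbol $X$ and an affine class of matrices of size $n-r+1-|X|\ge0$. (For $r\le2$ all pointed actions are regular, and Theorem A applies.)*
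2. *Exceptional regular actions exist only when $n-r\le2$. The table in §6.2 lists them without repetition, for all $r$.*

The next theorem shows that, without the pointedness hypothesis, the problem contains the standard wild problem of linear algebra.

**Theorem C.** *Let $2\le\sigma\le r$, $d\ge1$ and $n=10d+r+3$. To each pair of $d\times d$ matrices one can explicitly attach an additive action on $Q_{n,r}$ whose fixed singular points form a $\mathbb P^{\sigma-1}$. Two such actions are equivalent if and only if the pairs are simultaneously similar.*

**Corollary D.** *The quadric $Q_{n,r}$ has finitely many additive actions if and only if $n\le3$.*

In particular, $Q_{4,3}$ has infinitely many. This corrects a remark in [Sf, §5], repeated in [AZ], that their number is finite.

The only pointed actions not classified here are the exceptional ones that are not regular. They require $r\ge3$ and $n\le2r$.

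## 2. Local algebras

We use the Hassett–Tschinkel correspondence in the following form ([HT], [AS, Theorem 5.1], [AP, Proposition 3 and Lemma 1]). Classes of additive actions on irreducible quadrics in $\mathbb P^{n+1}$ correspond bijectively to isomorphism classes of pairs $(R,W)$. Here $(R,\mathfrak m)$ is a commutative local algebra of dimension $n+2$, and $W\subset\mathfrak m$ is a hyperplane with
$$\mathfrak m^3\subset W,\qquad \mathfrak m^2\not\subset W.$$
The group $\exp W$ acts on $\mathbb P(R)$ by multiplication. If $\pi\in R^*$ has kernel $\mathbb K\oplus W$, the quadric is
$$\{[c+x]: c\in\mathbb K,\ x\in\mathfrak m,\ \pi(x^2)=2c\,\pi(x)\}.$$

The singular locus is $\mathbb P(N)$, where
$$N=\{x\in W:x\mathfrak m\subset W\}$$
is the largest ideal contained in $\ker\pi$. Thus $\dim N=r$. The form $\pi(xy)$ on $\mathfrak m$ has radical $N+\mathfrak m^2$ and rank $n-r$. Moreover,
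$$\mathfrak m^2\cap W\subset N,\qquad\text{so}\qquad\dim\mathfrak m^2\le r+1.\tag{1}$$

The fixed points form $\mathbb P(\operatorname{Soc}R)$, and the singular ones form $\mathbb P(W\cap\operatorname{Soc}R)$. So a pointed action is ordinary when $\dim\operatorname{Soc}R=2$, and exceptional when $R$ is Gorenstein.

An action is regular exactly when some $x\in W$ acts on $N$ as a single Jordan block. Since $W+\mathfrak m^2=\mathfrak m$ and $\mathfrak m^rN=0$, polarization shows that this is equivalent to
$$\mathfrak m^{r-1}N\ne0.\tag{2}$$
The group acts trivially on each $\mathfrak m^iN/\mathfrak m^{i+1}N$. If it has finitely many orbits on $\mathbb P(N)$, these quotients have dimension at most one, so (2) holds.

**Proof of Theorem A(3).** Suppose that $R$ is Gorenstein. Choose $\lambda\in R^*$ such that $\lambda(xy)$ is nondegenerate, and write $\pi(x)=\lambda(ax)$. Then $\operatorname{Ann}(a)=N\ne0$, so $a\in\mathfrak m$. By (1),
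$$n+1-r=\dim a\mathfrak m\le\dim\mathfrak m^2\le r+1.$$
Hence $n\le2r$.

Conversely, let $n\le2r$. Put $m=n-r$ and $d=2r-n+3\ge3$. The algebra
$$\mathbb K[x_1,\dots,x_m]\big/\big(x_1^{d+1},\ x_ix_j\ (i<j),\ x_i^3-x_1^d\ (i\ge2)\big)$$
has dimension $n+2$ and socle $\mathbb Kx_1^d$. Let $\pi$ vanish on $1$, on the $x_i$ and on $\mathfrak m^3$, with $\pi(x_i^2)=1$. Then $\pi(xy)$ has rank $m$ on $\mathfrak m$, so we obtain an exceptional action on $Q_{n,r}$. ∎

## 3. Pencils of quadratic forms

A *pencil* is a triple $P=(E,q,p)$, where $q,p$ are symmetric bilinear forms on a finite-dimensional space $E$ and $\operatorname{rad}q\cap\operatorname{rad}p=0$. We also view forms as maps $E\to E^*$. A bracket such as $[i=j]$ is $1$ if the condition holds and $0$ otherwise.

The standard blocks are as follows.

- $J_k$ has basis $e_1,\dots,e_k$, with $p(e_i,e_j)=[i+j=k+1]$ and $q(e_i,e_j)=[i+j=k+2]$.
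- $L_k$ has basis $e_1,\dots,e_{k+1},f_1,\dots,f_k$. Up to symmetry, its only nonzero pairings are $p(e_i,f_i)=q(e_{i+1},f_i)=1$.
- $V_\Lambda$ has $q$ nondegenerate and $q^{-1}p$ similar to $\Lambda$.

We use the Kronecker–Weierstrass theorem for symmetric pencils ([G, Chapters XI–XII]; see also [W]). It says that $V_\Lambda$ exists and is unique up to isometry for every $\Lambda$, and that every pencil is isometric to an orthogonal sum
$$P(\mathbf X,\Lambda)=X_1\perp\dots\perp X_{r-1}\perp V_\Lambda .$$
The type $\mathbf X$ and the similarity class of $\Lambda$ are unique.

In $J_k$ and $L_k$ we have $\operatorname{rad}q=\mathbb Ke_1$ and $qe_{i+1}=pe_i$. We identify $T$ with $\operatorname{rad}q$, taking $t_i$ to be the vector $e_1$ of the block $X_i$.

Put $\Phi=q-sp$, where $s$ is a variable. Call $v\in E[[s]]$ a *$k$-solution* if $\Phi v\equiv0\pmod{s^k}$.

**Lemma 1.** *The subspaces $T_X$ and the forms $\gamma_k$ do not depend on the decomposition. Namely,*
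$$T_{J_k}=\{v(0):v\text{ is a $k$-solution}\},\qquad T_{L_k}=\{v(0):v\in E[s],\ \deg v\le k,\ \Phi v=0\}.$$
*For $k$-solutions $v,w$, the coefficient of $s^k$ in $\Phi(v,w)$ is $-\gamma_k(v(0),w(0))$. In particular, $\gamma_1=p|_T$.*

*Proof.* That coefficient depends on $w$ only through $w(0)$, and by symmetry on $v$ only through $v(0)$. So the formulas define subspaces of $T$ and forms on them, compatibly with orthogonal sums. We compute these on each block. The block $V_\Lambda$ contributes nothing. In the other blocks put $e(s)=\sum e_is^{i-1}$.

In $J_l$ we have $\Phi e(s)=-s^lpe_l$. So $e(s)$ is a $k$-solution for $k\le l$, and the $k$-th form has value $[k=l]$ on $(e_1,e_1)$. No $(l+1)$-solution starts with $e_1$, since it would make the $l$-th form vanish.

In $L_l$ we have $\Phi e(s)=0$, so all the forms vanish. The polynomial solutions of $\Phi v=0$ are the polynomial multiples of $e(s)$, which has degree $l$. These results agree with the definitions in §1. ∎

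The next lemma determines exactly which structure a pencil induces on $T$.

**Lemma 2.** *Let $P,P'$ be pencils with matrices $\Lambda,\Lambda'$. A linear isomorphism $g:T\to T'$ extends to an isometry $P\to P'$ if and only if it respects all $T_X$ and all $\gamma_k$, and $\Lambda$ is similar to $\Lambda'$.*

*Proof.* Necessity follows from Lemma 1 and the uniqueness of $\Lambda$. For sufficiency, note that the dimensions of the $T_X$ determine the type. So we may assume $P=P'=P(\mathbf X,\Lambda)$ and $g\in G_{\mathbf X}(1)$.

This group consists of block triangular matrices. It is generated by its diagonal blocks and by the transvections $t_i\mapsto t_i+ct_j$ with $X_j\prec X_i$.

The diagonal blocks extend. On $J_k\otimes\mathbb K^a$, an orthogonal matrix $A$ acts by $1\otimes A$. On $L_k\otimes\mathbb K^a$, an invertible matrix $A$ acts by $A$ on each $e_i\otimes\mathbb K^a$, and by its inverse transpose on each $f_i\otimes\mathbb K^a$.

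For a transvection, take summands $X\succ X'$, and mark the basis of $X'$ with primes. A basis vector with an index out of range means zero. Define $\varphi:X\to X'$ by $\varphi(e_i)=e_i'$ and $\varphi(f_i)=0$. Define $\psi:X'\to X$ as follows.

| $X$ | $X'$ | $\psi$ |
|---|---|---|
| $J_k$ | $J_l$, $l>k$ | $e_i'\mapsto e_{i-l+k}$ |
| $J_k$ | $L_l$ | $e_i'\mapsto0,\quad f_i'\mapsto e_{k+1-i}$ |
| $L_k$ | $L_l$, $l<k$ | $e_i'\mapsto0,\quad f_i'\mapsto f_i$ |

In each case the defining pairings give
$$q(\varphi x,y)=q(x,\psi y),\qquad p(\varphi x,y)=p(x,\psi y),\qquad \psi(e_1')=0.$$
Let $D$ equal $\varphi$ on $X$, $-\psi$ on $X'$, and zero on the other summands. It is skew for both forms, so it lies in the Lie algebra of the isometry group. Its restriction to $T$ sends $e_1$ to $e_1'$ and kills the other basis vectors.

The image of the isometry group in $GL(T)$ is a closed subgroup whose Lie algebra contains $D|_T$. It therefore contains $\exp(cD|_T)=1+cD|_T$, which is the required transvection. ∎

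**Lemma 3.** *The pencil $P^{h,\kappa}=(E,\ h^{-1}q,\ p+h^{-1}\kappa q)$ has the same subspaces $T_X$ as $P$. Its forms are $h^{k-1}\gamma_k$, and its matrix is $h\Lambda+\kappa I$.*

*Proof.* The form $\Phi(s)$ is replaced by $h^{-1}(1-\kappa s)\Phi(s')$, where $s'=hs/(1-\kappa s)$. The substitution $v(s)\mapsto v(s')$ is a bijection between the $k$-solutions of the two pencils. The substitution $v(s)\mapsto(1-\kappa s)^kv(s')$ is a bijection between their polynomial solutions of degree at most $k$. Lemma 1 now gives the first two assertions.

In particular, each transformed block $X_i$ has type $(X_i)$, so by dimension it has no summand of the form $V_\Lambda$. On $V_\Lambda$ the operator $q^{-1}p$ becomes $hq^{-1}p+\kappa I$. ∎

## 4. Proof of Theorem A(1) and (2)

A *model* $M$ is a pencil $P=(E,q,p)$ with $\dim E=n-1$ and $\dim T=r-1$, together with a commutative, associative, nilpotent product on $E$ such that
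$$E^2\subset T,\qquad p(xy,z)=p(x,yz).\tag{3}$$

A model defines a local algebra $R=\mathbb K\oplus E\oplus\mathbb K\mu\oplus\mathbb Kb$. In it, $\mu$ and $b$ annihilate the maximal ideal, and
$$x\star y=xy+p(x,y)\mu+q(x,y)b\qquad(x,y\in E).$$
By (3), $(x\star y)\star z=xyz+p(xy,z)\mu$ is symmetric in $x,y,z$, so $\star$ is associative.

Put $W=E\oplus\mathbb K\mu$. Then $\mathfrak m^3\subset W$, and $\mathfrak m^2\not\subset W$ because $q\neq0$. Also $N=T\oplus\mathbb K\mu$ and $\operatorname{Soc}R=\langle\mu,b\rangle$. So the pair $R(M)=(R,W)$ gives an ordinary action on $Q_{n,r}$.

For a unit $u$ of $\mathbb K\oplus E$, let $M^{h,\kappa,u}$ be the model with pencil $P^{h,\kappa}$ and product $(x,y)\mapsto uxy$.

**Lemma 4.** *Every ordinary pair is isomorphic to some $R(M)$. Moreover, $R(M)\cong R(M')$ if and only if $M'\cong M^{h,\kappa,u}$ for some $h,\kappa,u$.*

*Proof.* Let $(R,W)$ be ordinary. A *frame* is a pair $\pi,\lambda\in R^*$ with $\ker\pi=\mathbb K\oplus W$ and $\lambda(W\cap\operatorname{Soc}R)\ne0$. These forms restrict to a basis of $(\operatorname{Soc}R)^*$. Every nonzero ideal meets the socle, so
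$$\text{no nonzero ideal is killed by both $\pi$ and $\lambda$.}\tag{$*$}$$

On the algebra $E=\mathfrak m/\operatorname{Soc}R$, put $q(\bar x,\bar y)=\pi(xy)$ and $p(\bar x,\bar y)=\lambda(xy)$. If $\bar x$ lies in both radicals, then $x\mathfrak m=0$ by $(*)$, so $\bar x=0$. The conditions (3) follow from $\pi(\mathfrak m^3)=0$ and associativity. Thus a frame gives a model $M$, and the map
$$x\mapsto\bar x+\lambda(x)\mu+\pi(x)b\qquad(x\in\mathfrak m)$$
gives an isomorphism $(R,W)\cong R(M)$.

Conversely, the coefficients of $b$ and $\mu$ form a frame of $R(M)$ whose model is $M$. Hence two models give isomorphic pairs exactly when they arise, up to isomorphism, from two frames of one pair.

It remains to compare frames. Make $R^*$ an $R$-module by $(a\lambda)(x)=\lambda(ax)$. By $(*)$, we have $R^*=R\lambda+R\pi$. So the frames are precisely
$$(\alpha\pi,\ a\lambda+a'\pi),\qquad \alpha\in\mathbb K^\times,\ a\in R^\times,\ a'\in R.$$
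Write $a=w^2$, and let $c$ and $\beta$ be the residues of $w$ and $a'$ in $\mathbb K$. Since $\pi(\mathfrak m^3)=0$, the forms of the new model are
$$\alpha c^{-2}q(wx,wy)\qquad\text{and}\qquad p(wx,wy)+\beta c^{-2}q(wx,wy).$$
Multiplication by $w$ therefore carries the new model isomorphically onto the model with forms $\alpha c^{-2}q$ and $p+\beta c^{-2}q$ and product $w^{-1}xy$. As $\alpha,\beta,w$ vary, these are exactly the models $M^{h,\kappa,u}$. ∎

For a pencil, define $\rho:E\to T^*$ by $\rho x=p(x,\cdot)|_T$. It is surjective because $T\cap\operatorname{rad}p=0$.

**Lemma 5.** *The formula $xy=\tau(\rho x,\rho y)$ is a bijection between admissible cubics and products that make the pencil a model. Moreover, $\rho(xy)=\rho(x)\rho(y)$.*

*Proof.* In a model, $p(xy,z)$ is a symmetric trilinear form. Since $xy\in T$, it depends on $z$ only through $\rho z$. By symmetry it equals $\tau(\rho x,\rho y,\rho z)$ for a unique $\tau\in S^3T$. Then $xy=\tau(\rho x,\rho y)$.

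Conversely, any $\tau$ defines a commutative product satisfying (3). We have $\rho(xy)=\rho(x)\rho(y)$ because $\gamma_1=p|_T$. An element of $T$ is determined by its $p$-pairings with $E$, and
$$p((xy)z,w)=p(xy,zw)=\gamma_1\big(\tau(\rho x,\rho y),\tau(\rho z,\rho w)\big).$$
So the product is associative exactly when this expression is symmetric in $x,y,z$, or equivalently in all four arguments. Finally, $\ker\rho$ annihilates $E$, so $E$ is nilpotent exactly when $T^*=E/\ker\rho$ is nilpotent. ∎

We define $\mathcal A(\mathbf X,\Lambda,\tau)$ by taking $(E,q,p)=P(\mathbf X,\Lambda)$ and
$$R=\mathbb K\oplus E\oplus\langle\mu,b\rangle,\qquad W=E\oplus\mathbb K\mu,\qquad x\star y=\tau(\rho x,\rho y)+p(x,y)\mu+q(x,y)b.\tag{4}$$
Theorem A(1) follows from Lemmas 4 and 5 and the Kronecker–Weierstrass theorem.

For A(2), let $M,M'$ be the two models. By Lemma 5, an isomorphism of models is an isometry of pencils whose restriction to $T$ carries one cubic to the other.

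The model $M^{h,\kappa,u}$ has the same map $\rho$ as $M$. Its cubic is $\tau_{\rho(u)}$, where $\rho$ is extended by $\rho(1)=1$, and $\rho(u)$ ranges over all units of $\mathbb K\oplus T^*$. By Lemmas 2 and 3, an isometry $P^{h,\kappa}\to P'$ exists exactly when $\mathbf X=\mathbf X'$ and $\Lambda'$ is similar to $h\Lambda+\kappa I$. In that case the restrictions of these isometries to $T$ are exactly the elements of $G_{\mathbf X}(h)$. Lemma 4 completes the proof. ∎

## 5. Coranks one, two and three

For $r=1$ we have $T=0$, and the only invariant is the affine class of $\Lambda$, as in [AP].

For $r=2$ the type is a single symbol $X$. If $X=J_1$, nilpotency forces $\tau=0$. Otherwise we may take $\tau=\delta t_1^3$ with $\delta\in\{0,1\}$. The invariants are $X$, $\delta$ and the affine class of $\Lambda$. Liu's types $A,B,C$ with parameter $s$ correspond to $X=L_s,J_{2s+1},J_{2s+2}$, and $\delta$ is Liu's $\delta$.

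**Corollary 6.** *The ordinary actions on $Q_{n,3}$, and hence all pointed actions for $n\ge7$, are classified by the type $(X_1,X_2)$, the matrix $\Lambda$ up to similarity and $\Lambda\mapsto h\Lambda+\kappa I$, and the following data.*

**(a)** *If $X_1=X_2=J_1$: one of the cubics $0$ and $(t_1+\sqrt{-1}\,t_2)^3$.*

**(b)** *If $X_1=J_1\ne X_2$: one of the cubics $0$, $t_2^3$ and $t_1t_2^2$.*

**(c)** *If $X_1\ne J_1$: either $\tau=0$, or $\tau=\prod_{j=1}^3(t_1+z_jt_2)$ with $z_j\in\mathbb P^1$, where $z_j=\infty$ stands for the factor $t_2$. The multiset $\{z_1,z_2,z_3\}$ is taken modulo the following maps.*

| $(X_1,X_2)$ | maps of $\mathbb P^1$ |
|---|---|
| $(L_k,L_k)$ | all Möbius maps |
| $(X,L_k)$, $X\ne L_k$ | $z\mapsto az+c$, $a\ne0$ |
| $(J_k,J_k)$ | Möbius maps preserving $\{\pm\sqrt{-1}\}$ |
| $(J_k,J_l)$, $k<l$ | $z\mapsto az+c$ with $a^2=h^{l-k}$, for the same $h$ that acts on $\Lambda$ |

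*Proof.* (a) The nilpotent algebra $T^*$ has a nonzero annihilator. Since $\gamma_1$ is nondegenerate, $\tau(\xi,\cdot,\cdot)=0$ for some $\xi\ne0$. So $\tau=t^3$ for some $t\in T$. Such a cubic is admissible exactly when $\gamma_1(t,t)=0$. The group $G_{\mathbf X}(h)=O_2$ is transitive on nonzero isotropic vectors.

(b) Let $\xi_1,\xi_2$ be the dual basis. Then $\xi\eta=\tau(\xi,\eta,\xi_1)\xi_1$. Nilpotency means $\tau(\cdot,\xi_1,\xi_1)=0$, that is, $\tau=at_1t_2^2+ct_2^3$. All these cubics are admissible. Scalars and the maps $t_1\mapsto t_1+c't_2$ give the three normal forms. They are inequivalent, because only the first is zero and only the last gives a nonzero product on $T^*$. Every $G_{\mathbf X}(h)$ contains a diagonal matrix, which merely rescales these cubics, so $h$ is unrestricted.

(c) Here $\gamma_1=0$. So every cubic is admissible, and the $\tau_u$ are its nonzero scalar multiples. The table lists the image of $G_{\mathbf X}(h)$ in $PGL(T)$. ∎

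## 6. Proof of Theorem B

### 6.1. Ordinary regular actions

Let $r\ge3$. Choose $b\in\operatorname{Soc}R\setminus W$ and put $\mathfrak n=\mathfrak m/\mathbb Kb$. By (1), $N$ embeds in $\mathfrak n$ as an ideal containing $\mathfrak n^2$. Choose $x\in\mathfrak n$ acting on $N$ as a single Jordan block.

If $x^2\notin xN$, then $x^2,\dots,x^{r+1}$ is a basis of $N$.

Otherwise $x^2=xy$ with $y\in N$. On $N$, the operator $y$ commutes with $x$, so it is a polynomial in $x$. The equation forces this polynomial to be $x+cx^{r-1}$. As $r\ge3$, the operator $y$ is also a single Jordan block. By nilpotency $y\notin yN$, so $y,\dots,y^r$ is a basis of $N$. In this case replace $x$ by $y$.

Thus for some $a\in\{1,2\}$ and $\nu=a+r-1$ we have
$$N=\langle x^a,\dots,x^\nu\rangle,\qquad x^{\nu+1}=0.$$
Choose a frame with $\lambda(b)=0$ and $\lambda(x^j)=[j=\nu]$ for $j\ge a$. The classes $y_j$ of $x^j$, for $a\le j<\nu$, form a basis of $T$. The forms $z_i=\rho(x^i)$, for $1\le i<r$, form a basis of $T^*$, and
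$$z_i(y_j)=[i+j=\nu],\qquad\gamma_1(y_i,y_j)=[i+j=\nu],\qquad\tau(z_i,z_j,z_k)=[i+j+k=\nu].\tag{5}$$

If $a=1$, then $\gamma_1$ is nondegenerate. If $a=2$, its radical is $\mathbb Ky_r$. So the type is $(J_1,\dots,J_1,X)$, with $X=J_1$ exactly when $a=1$. By Theorem A, the symbol $X$ and the affine class of $\Lambda$ are invariants of the action.

*These invariants are complete.* Take two actions with the same invariants. Rescaling $\pi$ does not affect (5), so we may assume that $\Lambda'$ is similar to $\Lambda+\kappa I$.

Formulas (5) and the symbol $X$ determine $\tau$, the subspaces of Lemma 1 and the forms $\gamma_k$, with one exception: the nonzero value $\gamma_k(y_r,y_r)$ when $X=J_k$ and $k\ge2$. In that case, replace $x$ by $cx$ and multiply both forms of the frame by $c^{-\nu}$. This preserves (5) and $\Lambda$, and multiplies that value by $c^{2r-\nu}=c^{r-1}$. So we may make it $1$ for both actions.

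By Lemmas 2, 3 and 5, the map $y_j\mapsto y_j'$ now extends to an isomorphism $M^{1,\kappa,1}\to M'$. The actions are equivalent by Lemma 4.

*All values occur.* Given $X$ and $\Lambda$, take the pencil $P((J_1,\dots,J_1,X),\Lambda)$. Choose a basis $y_j$ of $T$ in which $\gamma_1$ is as in (5), and define $z_i$ and $\tau$ by (5). Then $z_iz_j=z_{i+j}$, where $z_l=0$ for $l\ge r$. Also
$$\gamma_1(\tau(z_i,z_j),\tau(z_k,z_l))=[i+j+k+l=\nu].$$
Hence $\tau$ is admissible. If $\rho x=z_1$, then $\rho(x^{r-1})=z_{r-1}\ne0$, so $x^{r-1}\star T\ne0$. The action is regular by (2). This proves B(1). ∎

### 6.2. Exceptional regular actions

In the following table, $R$ is the quotient of $\mathbb K[x,y]$ by the given ideal. The hyperplane $W$ is spanned by $\mathfrak m^3$ and the listed elements.

| | $n-r$ | ideal | $W$ modulo $\mathfrak m^3$ | range and parameters |
|---|---|---|---|---|
| 1 | 1 | $(y,\ x^{r+3})$ | $x$ | $r\ge1$ |
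| 2 | 1 | $(xy,\ y^2-x^{r+1})$ | $x,\ y-\theta x^2$ | $r\ge2$; $\theta=1$ if $r\ne3$; $\theta\in\mathbb K^\times$ up to sign if $r=3$ |
| 3 | 1 | $(xy,\ y^3-x^r)$ | $x,\ y,\ x^2$ | $r\ge3$ |
| 4 | 1 | $(x^3,\ y^2)$ | $x,\ y-\varepsilon x^2,\ xy$ | $r=3$; $\varepsilon\in\{0,1\}$ |
| 5 | 2 | $(xy,\ y^3-x^{r+1})$ | $x,\ y,\ y^2-\theta x^2$ | $r\ge2$; $\theta=1$ if $r\ge3$; if $r=2$, one $\theta\in\mathbb K^\times$ for each value of $\theta^3+\theta^{-3}$ |
| 6 | 2 | $(x^2y,\ y^2-x^r)$ | $x,\ y,\ x^2$ | $r\ge3$ |
| 7 | 2 | $(x^3,\ y^2)$ | $x,\ y,\ x^2-\varepsilon xy$ | $r=2$; $\varepsilon\in\{0,1\}$ |

These algebras are complete intersections, hence Gorenstein. Condition (2) holds because $x^{r-1}N\ne0$ in rows 1–6 and $yN\ne0$ in row 7.

Conversely, let $(R,W)$ be exceptional and regular, with $x$ acting on $N$ as one Jordan block. As in §2, $N=\operatorname{Ann}(a)$ for some $a\in\mathfrak m$. Gorenstein duality gives $\operatorname{Ann}N=(a)$. Every element of $R$ acts on $N$ as a polynomial in $x$, so $\mathfrak m=(x,a)$. Therefore
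$$n-r\le\dim\mathfrak m/\mathfrak m^2\le2.$$

The spaces $(\mathfrak m^2\cap W)/\mathfrak m^3$ and $\mathfrak m^i/\mathfrak m^{i+1}$ $(i\ge3)$ are subquotients of $N$ killed by $x$. So they have dimension at most one. The largest $d$ with $\mathfrak m^d\ne0$ is at least $3$, because $\operatorname{Soc}R\subset W$. Hence the Hilbert function of $R$ is $(1,\dots,1)$, $(1,2,1,\dots,1)$ or $(1,2,2,1,\dots,1)$.

The Gorenstein algebras with these Hilbert functions are known (Sally [Sa]; Casnati–Notari [CN, §§2–3]; see also Elias–Valla [EV]). They are the pairwise non-isomorphic quotients of $\mathbb K[x,y]$ by
$$(y,x^{d+1}),\quad(xy,y^2-x^d),\quad(xy,y^3-x^d),\quad(x^2y,y^2-x^{d-1})\ \ (d\ge4),\quad(x^3,y^2).$$
For each algebra we classify $\pi$ up to scalars and automorphisms. Here $\pi$ is a linear form on $\mathfrak m/\mathfrak m^3$ that is nonzero on $\mathfrak m^2$. Every substitution below preserves the defining relations.

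**(i) The ideal $(y,x^{d+1})$.** A substitution $x\mapsto x+cx^2$ makes $\pi(x)=0$. This is row 1.

**(ii) The ideal $(xy,y^2-x^d)$.** Here $r=d-1$. A substitution $x\mapsto x+cx^2$ makes $\pi(x)=0$, so the pair is determined by $\theta=\pi(y)/\pi(x^2)$.

If $d=3$, the substitution $(x,y)\mapsto(x+cy,\ y-cx^2)$ replaces $\theta$ by $\theta-c$. If $d\ge4$, condition (2) forces $\theta\ne0$, since $y\mathfrak m^2=0$. The substitution $(x,y)\mapsto(c^2x,c^dy)$ multiplies $\theta$ by $c^{d-4}$. So we may take $\theta=1$ unless $d=4$.

Let $d=4$. Every automorphism preserves $\operatorname{Ann}\mathfrak m^2=\mathbb Ky+\mathfrak m^3$. Modulo $\mathfrak m^3$, it therefore sends $y$ to $\beta y$ and $x^2$ to $\alpha^2x^2$, for some $\alpha,\beta\neq0$. The relation $y^2=x^4$ gives $\beta^2=\alpha^4$. Hence $\theta$ can change only by a sign, and $y\mapsto-y$ does change the sign. This is row 2.

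**(iii) The ideal $(xy,y^3-x^d)$.** First suppose $\pi(x^2)\pi(y^2)\ne0$, so $r=d-1$. Substitutions $x\mapsto x+cx^2$ and $y\mapsto y+c'y^2$ make $\pi(x)=\pi(y)=0$. The substitution $(x,y)\mapsto(c^3x,c^dy)$ multiplies $\theta=\pi(y^2)/\pi(x^2)$ by $c^{2d-6}$, so we may take $\theta=1$ if $d\ge4$.

If $d=3$, every automorphism permutes the lines of $x$ and $y$ in $\mathfrak m/\mathfrak m^2$, since $xy$ is the only quadratic relation. The two scaling factors are subject only to having equal cubes. So $\theta^3+\theta^{-3}$ is a complete invariant; this family appears in [Sf]. We obtain row 5.

Now suppose that exactly one of $\pi(x^2),\pi(y^2)$ vanishes, so $r=d$. If $d\ge4$ and $\pi(y^2)=0$, then $N\subset(y)+\mathfrak m^2$. This ideal is killed by $\mathfrak m^{d-1}$, contradicting (2). So, after interchanging $x$ and $y$ if necessary when $d=3$, we have $\pi(x^2)=0$. A substitution $(x,y)\mapsto(x-cy^2,\ y+cx^{d-1})$ makes $\pi(x)=0$. Then $y\mapsto y+c'y^2$ makes $\pi(y)=0$. This is row 3.

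**(iv) The ideal $(x^2y,y^2-x^{d-1})$, $d\ge4$.** If $\pi(xy)=0$, then $r=d$ and $N\subset(y)+\mathfrak m^2$, which again contradicts (2). So $\pi(xy)\ne0$ and $r=d-1$.

The formulas $\partial x=y$ and $\partial y=-2x^{d-2}$ define a nilpotent derivation of $R$. A suitable $\exp(c\partial)$ makes $\pi(x^2)=0$. Next, a substitution
$$(x,y)\mapsto\big(x(1+cx)^2,\ y(1+cx)^{d-1}\big)$$
makes $\pi(y)=0$. Finally, $x\mapsto x+cxy$ makes $\pi(x)=0$. This is row 6.

**(v) The ideal $(x^3,y^2)$.** We may multiply $x$ and $y$ by arbitrary units.

If $\pi(xy)\ne0$, this reduces the pair to row 7. In $\mathfrak m/\mathfrak m^2$, the lines of $x$ and $y$ are the only ones with zero cube, and only the second has zero square. So the vanishing of $\pi(x^2)$ is an invariant, and the two values of $\varepsilon$ are inequivalent.

If $\pi(xy)=0$, we obtain row 4. There $N=(y-\varepsilon x^2)$, and $N^2=0$ exactly when $\varepsilon=0$.

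This proves B(2). ∎

## 7. Wildness and finiteness

**Proof of Theorem C.** Let $A,B$ be $d\times d$ matrices. Put $U=U_0\oplus\dots\oplus U_4$, with $U_i=\mathbb K^d$. Let $(Y_1,Y_2)$ kill $U_4$ and map $U_{i-1}$ to $U_i$, for $i=1,2,3,4$, by the respective pairs
$$(I,0),\quad(I,A),\quad(I,B),\quad(0,I).$$
On $V=U\oplus U^*\oplus\mathbb K^3$, let $q$ be the orthogonal sum of the hyperbolic form on $U\oplus U^*$ and the standard form on $\mathbb K^3$. The operators
$$\Lambda_1=Y_1\oplus Y_1^*\oplus\operatorname{diag}(1,0,0),\qquad\Lambda_2=Y_2\oplus Y_2^*\oplus\operatorname{diag}(0,1,1)$$
are self-adjoint.

Let $C=\mathbb K^{r-\sigma}$, with its standard form $\langle\,,\rangle$. Put $\mathfrak m=V\oplus C\oplus\langle\mu_1,\dots,\mu_\sigma,b\rangle$, with products
$$vv'=q(v,v')b+q(\Lambda_1v,v')\mu_1+q(\Lambda_2v,v')\mu_2,\qquad cc'=\langle c,c'\rangle\mu_1$$
for $v,v'\in V$ and $c,c'\in C$. All other products are zero. Let $R=\mathbb K\oplus\mathfrak m$ and $W=V\oplus C\oplus\langle\mu_1,\dots,\mu_\sigma\rangle$. Then
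$$N=C\oplus\langle\mu_1,\dots,\mu_\sigma\rangle,\qquad W\cap\operatorname{Soc}R=\langle\mu_1,\dots,\mu_\sigma\rangle.$$
So the action has the required dimension, corank and fixed locus. Simultaneously similar pairs clearly give equivalent actions.

Conversely, $(R,W)$ determines the space $V=\operatorname{Ann}N/\operatorname{Soc}R$ and the form $q$ up to a scalar. Through the forms $\ell(vv')$, $\ell\in R^*$, it determines the space of operators $\langle I,\Lambda_1,\Lambda_2\rangle$.

The operator $a_0I+a_1\Lambda_1+a_2\Lambda_2$ has eigenvalues $a_0$, $a_0+a_1$, $a_0+a_2$, with multiplicities $10d,1,2$. So $\Lambda_1$ and $\Lambda_2$ are singled out in this space by their characteristic polynomials.

Now consider
$$w_0=\Lambda_2\Lambda_1^3,\qquad w_1=\Lambda_2\Lambda_1\Lambda_2\Lambda_1,\qquad w_2=\Lambda_2^2\Lambda_1^2.$$
They vanish on $\mathbb K^3$ and on $U_1,\dots,U_4$. They also vanish on $U^*$, because $Y_2U_0=0$. From $U_0$ to $U_4$ they are $I,A,B$. Regard them as maps $V/\ker w_0\to\operatorname{im}w_0$. Then $(w_0^{-1}w_1,\ w_0^{-1}w_2)$ recovers $(A,B)$ up to simultaneous similarity. ∎

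**Proof of Corollary D.** Finiteness for $n\le3$ is the result of [Sf] quoted in §1. Let $n\ge4$.

If $n-r\ge3$, take $\mathbf X=(J_1,\dots,J_1)$, $\tau=0$, and $\Lambda$ diagonal of size $n-r$. There are infinitely many affine classes of such matrices, so Theorem A gives infinitely many actions. (For $r=1$ this is known from [AS].)

If $n-r\le2$, start from the infinite family in row 2 on $Q_{4,3}$, or in row 5 on $Q_{4,2}$. Put
$$R^+=R\oplus\mathbb K^{n-4},\qquad W^+=W\oplus\mathbb K^{n-4},$$
where the new summand annihilates the maximal ideal. The rank of $\pi(xy)$ is unchanged, so this gives actions on $Q_{n,r}$.

An isomorphism $(R^+,W^+)\to(R'^+,W'^+)$ induces, by inclusion and projection, a homomorphism $R\to R'$ taking $W$ into $W'$. It maps
$$\operatorname{Soc}R=\operatorname{Soc}R^+\cap(\mathfrak m^+)^2$$
isomorphically onto $\operatorname{Soc}R'$. So it is injective, and hence an isomorphism of pairs. The extended family is therefore still infinite. ∎
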